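\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\DD}{\hbox{-}}
\newcommand{\CC}{\hbox{-}\cdots\hbox{-}}
\newcommand{\LL}{,\ldots,}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\par\bigskip\noindent(#1) {\em #2}\par\bigskip\noindent\ignorespaces}
\newtheorem{thm}{}[section]

\title{Pentagonal graphs are $224$-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A graph is pentagonal if all its induced odd cycles have length five. Chudnovsky, Scott and Seymour proved that
pentagonal graphs are $58000$-colourable, and remarked that four colours might be enough. We prove that in a pentagonal graph:
\begin{itemize}
\item the vertices at distance two from any given vertex can be coloured with $28$ colours; and
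\item the whole graph can be coloured with $224$ colours.
\end{itemize}
\end{abstract}

\section{Introduction}

Graphs here are finite and simple. The {\em length} of a path or cycle is its number of edges. A {\em hole} is an induced
cycle of length at least four, and an {\em $n$-hole} is a hole of length $n$. For $H\subseteq V(G)$ we write $G[H]$ for the
subgraph induced on $H$, and $\chi(H)$ for its chromatic number.

Gy\'arf\'as~\cite{gyarfas} conjectured that graphs with bounded clique number, and with no odd hole longer than a given bound,
have bounded chromatic number. This is now a theorem of Chudnovsky, Scott, Seymour and Spirkl~\cite{longodd}, but the
bounds that are known are large, even in the smallest case that is not trivial for triangle-free graphs. That case concerns the
{\em pentagonal} graphs, those with no triangle and no odd hole of length at least seven. Chudnovsky, Scott and
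Seymour~\cite{css} proved:

\begin{thm}\label{old}
If $G$ is pentagonal then $\chi(G)\le 58000$.
\end{thm}

The Gr\"otzsch graph shows that at least four colours are needed, and the same paper leaves open the following.

\begin{thm}\label{question}
{\bf Question:} Is every pentagonal graph $4$-colourable?
\end{thm}

Much more is known if $4$-holes are excluded as well. Xu, Yu and Zha~\cite{xyz} showed that four colours then suffice,
and Chudnovsky and Seymour~\cite{plummer} reduced this to three, as Plummer and Zha had conjectured. For general pentagonal
graphs, \ref{old} is the bound quoted by Chen and Xu~\cite{chenxu} in 2025, and we know of no improvement to it.
We have not been able to answer \ref{question}, but we narrow the gap considerably:

\begin{thm}\label{main}
If $G$ is pentagonal then $\chi(G)\le 224$.
\end{thm}

Let $X,H$ be disjoint sets of vertices. We say that $X$ {\em covers} $H$ if each vertex of $H$ has a neighbour in $X$. We call
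$X$ an {\em even cover} of $H$ if in addition $X$ is stable, and every induced path between two vertices of $X$ with interior in $H$
has even length or length three. Most of our work goes into the next result.

\begin{thm}\label{covered}
In a pentagonal graph, every set with an even cover has chromatic number at most $28$.
\end{thm}

The neighbours of a vertex $v$ of a pentagonal graph form an even cover of the set of vertices at distance two from $v$,
so \ref{covered} applies to that set. There are three steps in the proof of \ref{main}:
\begin{itemize}
\item the vertex set of a pentagonal graph can be divided into eight parts, in such a way that every component of every part has an even cover;
\item if $H$ has an even cover $X$, then after four stable sets are deleted from $H$, each component can be reached along a path
which controls how the vertices of $X$ attach to all its continuations;
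\item if we divide such a component by distance from the start of this path, then each level is the union of six sets with no $5$-hole.
\end{itemize}
This gives $4+2\cdot 12=28$ colours for \ref{covered}, and $8\cdot 28=224$ for \ref{main}.

The plan of finding one cover inside another comes from~\cite{css}. Our first step refines the proof of theorem 3.1 of that paper, which
in turn adapts an argument of Scott and Seymour~\cite{oddholes}; and we find the path in the second step by a grading argument of the kind
used in~\cite{longodd}. The main new ingredients are \ref{propagate} and the blocks of section 5. They let us finish with two
covers, where~\cite{css} needs three.

\section{$5$-holes}

From now on $G$ is a pentagonal graph. A {\em long odd hole} is an odd hole of length at least seven. Two vertices with a common neighbour
are nonadjacent, and we use this throughout without comment. A subset of $V(G)$ that includes no $5$-hole has chromatic number at most two.
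Two sets are {\em anticomplete} if they are disjoint and no edge joins them. We do not always distinguish an induced subgraph from its vertex set,
and so we speak of connected sets and of the components of a set.

Let $P$ be a $5$-hole $p_0\DD p_1\CC p_4\DD p_0$, with subscripts read modulo $5$. An {\em attachment} of $P$ is a vertex outside $P$ with a neighbour in
$P$. Its {\em type} lists the subscripts of its neighbours in $P$, and so is one of
$$0,\ 1,\ 2,\ 3,\ 4,\ 02,\ 13,\ 24,\ 03,\ 14.$$
Two attachments $x,y$ {\em cross} (on $P$) if $P$ has a subpath $p\DD p'\DD p''$ in which $p$ is the only neighbour of $x$ and $p''$ is the only
neighbour of $y$. Up to rotation, the pairs of types that cross are
$$(0,2),\quad (0,13),\quad (0,24),\quad (13,24).$$

\begin{thm}\label{cross}
Let $x,y$ be nonadjacent vertices that cross on a $5$-hole $P$. Then
\begin{itemize}
\item $x,y$ are joined by two induced paths with interior in $P$, one of length four and one of odd length; the second has length five if
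$x,y$ each have just one neighbour in $P$, and length three otherwise;
\item there is no edge $uv$, anticomplete to $P$, such that $x$ is adjacent to $u$ and $y$ to $v$.
\end{itemize}
\end{thm}
\Proof The first statement can be read from the list above. For the second, the path $x\DD u\DD v\DD y$ and the path of length four would
make a $7$-hole. This proves \ref{cross}.~\bbox

The next result, and \ref{commonparent} below, are variants of theorem 6.1 of~\cite{css}.

\begin{thm}\label{triple}
Let $S$ cover a $5$-hole $P$, and suppose that there is no $i$ such that $S$ contains vertices of both types $i$ and $i+2$. Then $P$ can be labelled so that
$S$ contains vertices $a,b,c$, where $a$ has type $13$, $b$ has type $24$, and $c$ has type $0$ or $03$. Moreover, $b$ crosses both $a$ and $c$, and
\begin{itemize}
\item if $c$ has type $0$, then $a$ crosses $c$, and every attachment not of type $14$ crosses one of $a,b,c$;
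\item if $c$ has type $03$, then every attachment not of type $3$ crosses one of $a,b,c$.
\end{itemize}
\end{thm}
\Proof Consider the members of $S$ with two neighbours in $P$. If every two of them have a common neighbour in $P$, then they have at most two types,
and we may assume that each has type $02$ or $03$. But then $S$ contains vertices of types $4$ and $1$, contrary to the hypothesis.
So we may assume that $S$ contains vertices $a,b$ of types $13$ and $24$. Let $c\in S$ be adjacent to $p_0$; after a reflection, $c$ has type $0$ or $03$.
The other statements follow from the list of crossing types. This proves \ref{triple}.~\bbox

If $X$ is an even cover of $H$, then \ref{triple} applies to $X$ and any $5$-hole in $H$, because vertices of $X$ of types $i$ and $i+2$ would be joined by an induced path of
length five with interior in $H$.

A {\em levelling} is a sequence $(L_0\LL L_k)$ of disjoint sets of vertices such that $|L_0|=1$, $L_{i-1}$ covers $L_i$ for $1\le i\le k$,
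and $L_i,L_j$ are anticomplete when $j\ge i+2$. If $u\in L_{i-1}$ is adjacent to $v\in L_i$, then $u$ is a {\em parent} of $v$ and $v$ is a {\em child} of $u$.

\begin{thm}\label{parity}
Let $(L_0\LL L_k)$ be a levelling with $k\ge 2$, and let $u,v\in L_{k-1}$ be distinct and nonadjacent. Then all induced paths between $u,v$ of length
at least four with interior in $L_k$ have the same parity.
\end{thm}
\Proof Fix an induced path between $u,v$ with interior in $L_0\cup\cdots\cup L_{k-2}$. Its union with any of the paths in question is a hole of
length at least six, and hence is even. This proves \ref{parity}.~\bbox

\begin{thm}\label{commonparent}
Let $(L_0\LL L_k)$ be a levelling with $k\ge 2$, let $P$ be a $5$-hole in $L_k$, and let $S\subseteq L_{k-1}$ be a stable set covering $P$. Then $S$ contains
vertices $a,b,c$ as in \ref{triple}, and these three have a common parent.
\end{thm}
\Proof By \ref{cross} and \ref{parity}, $S$ satisfies the hypothesis of \ref{triple}, so $a,b,c$ exist. Let $Z_a,Z_b,Z_c$ be their sets of parents.
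If neither of $Z_a,Z_b$ includes the other, then $a,b$ are joined by an induced path of length at least three with interior in
$L_0\cup\cdots\cup L_{k-2}$, and this makes a long odd hole with one of the two paths of \ref{cross}. So $Z_b$ is comparable with $Z_a$ under inclusion,
and similarly with $Z_c$.

Suppose that $Z_a\cap Z_b\cap Z_c=\emptyset$. Then $Z_a,Z_c$ are disjoint subsets of the stable set $Z_b$, and so $a,c$ are joined by an induced path
of length at least four with interior in $L_0\cup\cdots\cup L_{k-2}$. They are also joined by induced paths with interior in $P$ of length three, and of length two or four,
and again there is a long odd hole. This proves \ref{commonparent}.~\bbox

\section{Even covers}

In this section we split a level into four parts with stable covers. We shall need this twice, in slightly different forms.

\begin{thm}\label{four}
Let $(L_0\LL L_k)$ be a levelling with $k\ge 2$. Then
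\begin{itemize}
\item $L_k$ can be partitioned into four sets, such that every component of each of them is covered by a stable subset of $L_{k-1}$; and
\item $L_k$ can be partitioned into four sets, such that every component of each of them has an even cover.
\end{itemize}
\end{thm}
\Proof We may assume that $L_k$ is nonempty and connected, and that for $i=k-1\LL 1$ in turn, $L_i$ has been made minimal subject to covering $L_{i+1}$.
Hence there is an induced path $S=s_0\CC s_{k-1}$ with $s_i\in L_i$, such that $s_{i-1}$ is the only parent of $s_i$ for $1\le i\le k-1$.

Let $A_1$ be the set of children of $s_{k-2}$, and let $C_1$ be the set of vertices in $L_k$ with a neighbour in $A_1$. Then $A_1$ is an even cover of $C_1$, and $C_1$
will be the first set of both partitions. It contains all the children of $s_{k-1}$. Let $D$ be a component of the set of vertices in $L_k$ nonadjacent to $s_{k-1}$.
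Since different such components are anticomplete, it is enough to partition $D\setminus C_1$ into three suitable sets.

Choose a child $t$ of $s_{k-1}$ with a neighbour in $D$. Let $A_2$ be the set of neighbours of $s_{k-1}$ in $L_{k-1}$, and let $B$ be the set of neighbours of $t$ in
$L_{k-1}\setminus A_1$. Let $D'$ be the set of vertices in $D$ with no neighbour in $A_1\cup A_2\cup B$. Thus every parent of a vertex in $D'$ is anticomplete
to $S\cup\{t\}$.

Let $N$ be the set of vertices outside $S$ with a neighbour in $S$. For $1\le h\le k-1$, a vertex of $N\cap L_h$ has exactly one neighbour in $S$, either
$s_{h-1}$ or $s_h$. Let $v\in L_i\setminus S$, where $1\le i\le k-1$. By taking parents repeatedly we find a path $v=v_i\DD v_{i-1}\CC v_h$ with
$v_j\in L_j\setminus S$, of which only the last vertex is in $N$. Add the edge from $v_h$ to $S$, and continue along $S$ to $s_i$. The result is an induced path
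between $v$ and $s_i$ with interior in $L_0\cup\cdots\cup L_{i-1}$, and we call it an {\em arch} of $v$. It has even length if $v_h$ is adjacent to $s_{h-1}$, and odd length if
$v_h$ is adjacent to $s_h$; and if $v\notin N$, its length is at least three.

Fix $\alpha\in\{0,1\}$, and let $V^\alpha$ be the set of vertices that have an arch of length congruent to $\alpha$ modulo $2$. Let $J_k^\alpha$ be the set of vertices in $D'$
with a parent in $V^\alpha$. For $i=k-1\LL 1$, choose $J_i^\alpha\subseteq V^\alpha\cap L_i$ minimal such that it covers $J_{i+1}^\alpha\setminus N$. Then
$D'=J_k^0\cup J_k^1$, and $J_{k-1}^\alpha$ is anticomplete to $S\cup\{t\}$.

\step{1}{$J_i^\alpha$ is stable for $1\le i\le k-1$.}
Suppose that $u,v\in J_i^\alpha$ are adjacent. They are not both in $N$, for they would have the same neighbour in $S$. We claim that, after exchanging $u,v$ if necessary,
$v\notin N$ and there is an induced path $Q$ between $v$ and $s_i$ with interior in $L_{i+1}\cup\cdots\cup L_k$, such that $u$ has no neighbour in its interior.

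If $i=k-1$, then $u,v\notin N$, and we take a shortest path from $s_{k-1}$ to $\{u,v\}$ with interior in $D\cup\{t\}$. It has length at least three.
If $i\le k-2$, we may assume that $v\notin N$. By the minimality of the sets $J_j^\alpha$, there is a path $v=w_i\DD w_{i+1}\CC w_{k-1}$ with each $w_j\in J_j^\alpha\setminus N$,
and $w_{k-1}$ has a neighbour in $D$. We continue it by an induced path from $w_{k-1}$ to $s_{k-1}$ with interior in $D\cup\{t\}$, and then along $S$ to $s_i$. This path has
length at least five, and $u$ is adjacent to neither of $w_{i+1},s_{i+1}$. So $Q$ exists.

Let $R_u,R_v$ be arches of $u,v$ with lengths congruent to $\alpha$. The only neighbour of $v$ in $R_u$ is $u$, since $v\notin N$ and $v$ is nonadjacent to the parents of $u$.
So $Q\cup R_v$ and $s_i\DD Q\DD v\DD u\DD R_u\DD s_i$ are holes of different parity, and both have length at least six, which is impossible. This proves (1).

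\step{2}{There are no edges between $B$ and $J_{k-1}^0$.}
Suppose that $u\in B$ is adjacent to $v\in J_{k-1}^0$, and let $R_v$ be an even arch of $v$. Since $u\notin A_1$, the only neighbour of $u$ in $R_v$ is $v$. As $R_v$ has length at least four,
$s_{k-1}\DD t\DD u\DD v\DD R_v\DD s_{k-1}$ is a long odd hole. This proves (2).

\bigskip

Let $A_3=B\cup J_{k-1}^0$ and $A_4=J_{k-1}^1$. The sets $A_2,A_3,A_4$ are stable, and their union covers $D\setminus C_1$. Assigning each vertex of $D\setminus C_1$ to one of
these sets in which it has a neighbour, we obtain the first statement.

For the second, let $K^\alpha=S\cup J_1^\alpha\cup\cdots\cup J_{k-2}^\alpha$. This set is connected, covers $J_{k-1}^\alpha$, and is anticomplete to $D$. Colour each $s_i$ with the parity of $i$,
and each vertex of $J_i^\alpha$ with the parity of $i+\alpha$. By (1) this is a proper $2$-colouring of $K^\alpha\cup J_{k-1}^\alpha$. Hence every two vertices of $A_4$ are joined by an even induced path with interior in
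$K^1$. When $\alpha=0$, the colouring extends to $B\cup\{t\}$ by (2), with $B$ receiving the parity of $k-1$. So every two vertices of $A_3$ are joined by an even induced path with interior in $K^0\cup\{t\}$.
Finally, every two vertices of $A_2\cup\{t\}$ have the common neighbour $s_{k-1}$.

Now assign the neighbours of $t$ in $D\setminus C_1$ to $A_2\cup\{t\}$, and assign the other vertices as before. The interiors of the even paths just found are anticomplete to the
corresponding parts. Since $G$ has no long odd hole, $A_2\cup\{t\}$, $A_3$ and $A_4$ are even covers of these parts. This proves \ref{four}.~\bbox

\section{Rooted covers}

Let $X$ be an even cover of $H$. We say that $(H,X)$ is {\em rooted}, with {\em root} $r_1\DD r_2\DD r_3$, if
\begin{itemize}
\item $H$ is connected, and $r_1\DD r_2\DD r_3$ is a path of $G[H]$;
\item $r_1,r_2$ have no neighbours in $H\setminus\{r_1,r_2,r_3\}$; and
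\item for $i=1,2$ there exists $x_i\in X$ whose only neighbour in $H$ is $r_i$.
\end{itemize}
A root costs only four colours:

\begin{thm}\label{getroot}
Let $X$ be an even cover of $H$. Then there exists $T\subseteq H$ with $\chi(T)\le 4$, such that every component of $H\setminus T$ is included in some $H'\subseteq H$ for which
$(H',X)$ is rooted.
\end{thm}
\Proof Order $X$ linearly, and for $v\in H$ let $f(v)$ be the first neighbour of $v$ in $X$. Let $T_1$ be the set of $v\in H$ that have no neighbour $u\in H$ with $f(u)<f(v)$.
Adjacent vertices have different values of $f$, so $T_1$ is stable. We define three more sets $T_2,T_3,T_4$.

For each component $B$ of $H\setminus T_1$, let $x_2$ be the least value of $f$ on $B$, and put the neighbours of $x_2$ in $B$ into $T_2$. For each component $B'$ of
$B\setminus T_2$, choose $r_2\in B\cap T_2$ with a neighbour in $B'$. Since $r_2\notin T_1$, it has a neighbour $r_1\in H$ with $f(r_1)<x_2$; let $x_1=f(r_1)$. Then $r_1\notin B$, and
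$x_1,x_2$ have no neighbours in $B'$. Put the neighbours of $r_1$ in $B'$ into $T_3$, and the neighbours of $r_2$ in $B'$ into $T_4$.

The sets $T_2,T_3,T_4$ are stable; let $T=T_1\cup\cdots\cup T_4$. A component $D$ of $H\setminus T$ lies in some $B'$ as above, and some $r_3\in B'\cap(T_3\cup T_4)$ has a neighbour in $D$.
Let $H'=D\cup\{r_1,r_2,r_3\}$. Then $(H',X)$ is rooted, with root $r_1\DD r_2\DD r_3$ or $r_2\DD r_1\DD r_3$. This proves \ref{getroot}.~\bbox

For $W\subseteq H$, let $X(W)$ be the set of vertices in $X$ with a neighbour in $W$. Given a set $\mathcal{P}$ of $5$-holes in $H$, form a graph on $X(W)$ by joining two vertices if they
cross on some member of $\mathcal{P}$. If this graph is connected, we say that $X(W)$ is {\em $\mathcal{P}$-connected}.

A vertex $u\in H\setminus W$ is {\em sharp} for $W$ if every induced path from $u$ to a vertex of $X$, with interior in $W$, has length at most two. Such a vertex is also sharp for every subset of $W$.
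Most often we use sharpness as follows: if $u\DD v\DD w\DD x$ is a path with $v,w\in W$ and $x\in X$, then $u$ is adjacent to $x$.

The root forces the vertices of $X$ to attach near the start of any induced path that leaves it. The next result carries this forward to the far end of the path.

\begin{thm}\label{propagate}
Let $(H,X)$ be rooted, with root $r_1\DD r_2\DD r_3$, and let $W\subseteq H$ be connected. Let $Q=q_1\CC q_n$ be an induced path in $H\setminus W$ with $n\ge 4$ and $q_1=r_1$, such that $q_n$ has a neighbour
in $W$ and no other vertex of $Q$ does. Suppose that $X(W)$ is $\mathcal{P}$-connected, where $\mathcal{P}$ is a set of $5$-holes in $H$, each anticomplete to $\{q_1\LL q_{n-1}\}$. Then either
\begin{itemize}
\item every vertex of $X(W)$ is adjacent to $q_{n-1}$ or to $q_n$; or
\item $q_n$ is sharp for $W$.
\end{itemize}
\end{thm}
\Proof For $y\in X(W)$, a {\em route} for $y$ is an induced path $q_1\CC q_n\DD q_{n+1}\CC q_m$, where $m>n$, $q_{n+1}\LL q_m\in W$, and $y$ is adjacent to $q_m$. Every $y\in X(W)$ has a route. Let us say
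that $j\in\{2\LL n\}$ is {\em good} if for every $y\in X(W)$ and every route for $y$, the vertex $y$ is adjacent to $q_j$ or to $q_{j+1}$. If $n-1$ is good then the first outcome holds, and if $n$ is good then
the second holds.

\step{1}{Let $x\in X\setminus X(W)$, and let its last neighbour in $Q$ be $q_i$, where $2\le i<n$. If $y\in X(W)$ is adjacent to $q_{i-1}$, then in every route for $y$, the vertex $y$ is adjacent to $q_{i+1}$ or to $q_{i+2}$.}
Choose $h\ge i$ minimum with $y$ adjacent to $q_h$; thus $h>i$. Suppose that $h\ge i+3$. The hole $y\DD q_{i-1}\CC q_h\DD y$ has length at least six, and so is even. Then the induced path
$x\DD q_i\CC q_h\DD y$ has odd length at least five, although $X$ is an even cover. This proves (1).

\step{2}{One of $2,3$ is good.}
Let $x_1,x_2$ be as in the definition of a root, and note that $q_2=r_2$. Let $y\in X(W)$, and let $q_h$ be its first neighbour in some route. If $h\ge 4$, then one of the induced paths
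$x_1\DD q_1\CC q_h\DD y$ and $x_2\DD q_2\CC q_h\DD y$ has odd length at least five. So every vertex of $X(W)$ is adjacent to one of $q_1,q_2,q_3$.

By \ref{cross}, no vertex of $X(W)$ adjacent to $q_2$ crosses, on a member of $\mathcal{P}$, one adjacent to $q_1$ or $q_3$. Hence $q_2$ is adjacent to all of $X(W)$ or to none of it. In the first case $2$ is good, and in the second
$3$ is good, by (1) with $x=x_2$. This proves (2).

\bigskip

Let $j$ be the largest good index, and suppose that $j\le n-2$. Every vertex of $X(W)$ is adjacent to $q_j$ or $q_{j+1}$. By \ref{cross} and $\mathcal{P}$-connectedness they are all adjacent to the same one, and this is $q_j$ because $j+1$ is not good.
Choose $x\in X$ adjacent to $q_{j+1}$. Then $x$ is nonadjacent to $q_j$, so $x\notin X(W)$. Let $q_i$ be the last neighbour of $x$ in $Q$. If $i=j+1$ then $j+2$ is good by (1); so $i\ge j+3$.

Since $i$ is not good, there exist $y\in X(W)$ and a route for $y$ such that $y$ is nonadjacent to $q_i,q_{i+1}$. Choose $h\ge i+2$ minimum with $y$ adjacent to $q_h$. The induced path
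$x\DD q_i\CC q_h\DD y$ has length at least four, and hence is even. Its union with $y\DD q_j\DD q_{j+1}\DD x$ is a long odd hole, a contradiction. Thus $j\ge n-1$. This proves \ref{propagate}.~\bbox

\section{Blocks}

Throughout this section, $(H,X)$ is rooted with root $r_1\DD r_2\DD r_3$, and $L_i$ is the set of vertices at distance $i$ from $r_1$ in $G[H]$. The sets $L_0\LL L_3$ are stable. We fix $k\ge 4$, and
bound $\chi(L_k)$.

Let $\mathcal{P}$ be the set of all $5$-holes in $L_k$. A {\em block} is a nonempty connected set $W\subseteq L_k$ such that $X(W)$ is $\mathcal{P}$-connected. Two blocks that intersect have a union that is a block,
so the maximal blocks are pairwise disjoint. (There may be edges between them.) Let $R$ be the set of vertices in $L_k$ that belong to no block.

\begin{thm}\label{blocks}
No $5$-hole is included in $R$, and every $5$-hole in $L_k\setminus R$ is included in a maximal block.
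\end{thm}
\Proof Let $P\in\mathcal{P}$, and choose $a,b,c\in X$ and a labelling of $P$ as in \ref{triple}. If $c$ has type $03$, then $P\setminus\{p_3\}$ is a block. If $c$ has type $0$, then no vertex of $X$ has type
$2$ or $3$; so every vertex of $X(\{p_2,p_3\})$ crosses $a$ or $b$, and $\{p_2,p_3\}$ is a block. In either case $P\not\subseteq R$.

Now suppose that each vertex of $P$ belongs to a block. The vertices $p_1,p_2,p_3,p_4,p_0$ are adjacent to $a,b,a,b,c$ respectively, and $b$ crosses $a$ and $c$. So the union of these five blocks is a block.
This proves \ref{blocks}.~\bbox

Let $W$ be a block. We say that a $5$-hole $P$ in $W$ is {\em crowned} (in $W$) if it can be labelled so that, for some $a,b,c\in X$ and $a',b',c'\in L_{k-1}$,
\begin{itemize}
\item $a,a'$ have type $13$, $b,b'$ have type $24$, and $c,c'$ have type $0$;
\item $a',b',c'$ are sharp for $W$; and
\item no vertex of $X$ has type $14$.
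\end{itemize}
Sharpness then implies that $a'$ is adjacent to $b,c$, that $b'$ is adjacent to $a,c$, and that $c'$ is adjacent to $a,b$.

\begin{thm}\label{crowned}
Let $W$ be a block, and let $P$ be a $5$-hole in $W$ that is covered by a stable subset of $L_{k-1}$. Then $P$ is crowned.
\end{thm}
\Proof By \ref{commonparent} we can label $P$ and choose $a',b',c'\in L_{k-1}$, of types $13$, $24$, and $0$ or $03$ respectively, with a common parent $z$. Let $U=\{a',b',c'\}$. For each $u\in U$, apply \ref{propagate} to $W$ and a shortest
path of $G[H]$ from $r_1$ to $u$ through $z$. This path has $k\ge 4$ vertices, and we deduce:

\step{1}{If $u\in U$ and some vertex of $X(P)$ is nonadjacent to both $u,z$, then $u$ is sharp for $W$.}
The argument for the next step is that of theorem 6.2 of~\cite{css}.

\step{2}{Some vertex of $X(P)$ is nonadjacent to $z$.}
Suppose not. By \ref{triple} applied to $X$, there is at most one type of attachment that crosses no vertex of $X(P)$. So some $u\in\{a',b'\}$ crosses some $y\in X(P)$; and $u,y$ are nonadjacent, since both are adjacent to $z$.
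Choose $x\in X$ adjacent to $u$. Then $x$ is nonadjacent to $z$, and so has no neighbour in $P$. Adding $x$ to the path of length four between $u,y$ given by \ref{cross}, we obtain an induced path of length five
between $x,y$ with interior in $H$, a contradiction. This proves (2).

\step{3}{Every vertex of $U$ is sharp for $W$.}
A vertex as in (2) has a common neighbour in $P$ with some $u\in U$, and $u$ is sharp by (1). Let $v\in U\setminus\{u\}$. There is an edge $pp'$ of $P$ with $u$ adjacent to $p$ and $v$ to $p'$. Choose $y\in X$
adjacent to $p'$. Then $y$ is nonadjacent to $v$. Also $y$ is adjacent to $u$, since $u$ is sharp, and so $y$ is nonadjacent to $z$. By (1), $v$ is sharp. This proves (3).

\bigskip

Suppose that $u\in U$ and $y\in X$ each have two neighbours in $P$, and exactly one of these in common. Then they are nonadjacent, and are joined by an induced path of length three with interior in $P$, contrary to (3).
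So there is no such pair. Taking $u=a',b'$, we see that no vertex of $X$ has type $02$, $03$ or $14$. By \ref{triple}, $X$ therefore contains vertices $a,b,c$ of types $13$, $24$ and $0$. Taking $u=c'$ and $y=a$, we see that $c'$ has
type $0$. This proves \ref{crowned}.~\bbox

\begin{thm}\label{hitting}
Every block $W$ has two stable subsets whose union meets all the $5$-holes that are crowned in $W$.
\end{thm}
\Proof Let $W^*$ be the set of vertices in $W$ that have a parent sharp for $W$. Every crowned $5$-hole is included in $W^*$. For each component $B$ of $W^*$, choose $u_0\in L_{k-1}$ with a neighbour in $B$, and put the neighbours of $u_0$ in $B$ into a set $N_1$.
For each component $B'$ of $B\setminus N_1$, choose $v_0\in B\cap N_1$ with a neighbour in $B'$, and put the neighbours of $v_0$ in $B'$ into a set $N_2$. Then $N_1,N_2$ are stable.

Suppose that $P$ is a crowned $5$-hole disjoint from $N_1\cup N_2$, with $a,b,c,a',b',c'$ as in the definition. Then $P$ lies in some $B'$ as above, and the corresponding vertices $u_0,v_0$ have no neighbours in $P$.
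Take a shortest path of $G[H]$ from $r_1$ to $u_0$, add the edge $u_0v_0$, and continue by a shortest path in $B'\cup\{v_0\}$ from $v_0$ to an attachment of $P$. This gives an induced path $Q$, disjoint from $P$. Let its last vertex be
$v$, and the one before be $w$. Then $v,w\in W^*$, and $v$ is the only vertex of $Q$ with a neighbour in $P$.

\step{1}{An attachment of $P$ that is sharp for $P$ is adjacent to at least two of $a,b,c$.}
Let $u$ be such an attachment. For at least two choices of $y\in\{a,b,c\}$, each of $u,y$ has a neighbour in $P$ that is nonadjacent to the other. For such $y$, the vertices $u,y$ have at most one common neighbour in $P$. So if they were nonadjacent,
they would be joined by an induced path of length at least three with interior in $P$. This proves (1).

\step{2}{$v$ is adjacent to at most one of $a,b,c$.}
Suppose that $v$ is adjacent to two of them, and let $y$ be the third. Then every neighbour of $v$ in $P$ is adjacent to $y$. In particular $v$ does not have type $14$, so by \ref{triple} it crosses some $u\in\{a',b',c'\}$; and $u$ does not have the same type as $y$.
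Hence $u$ is adjacent to $y$, and also to one of the two neighbours of $v$ in $\{a,b,c\}$. In particular $u,v$ are nonadjacent.

Let $s$ be a parent of $v$ that is sharp for $W$. It is nonadjacent to two of $a,b,c$, so by (1) it has no neighbour in $P$. If $p\in P$ is adjacent to $v$, the path $s\DD v\DD p\DD y$ shows that $s$ is adjacent to $y$. Hence $s,u$ are
nonadjacent. Adding $s$ to the two paths between $v,u$ given by \ref{cross}, we obtain induced paths between $s,u$ with interior in $L_k$, one of length five and one of length four or six. This contradicts \ref{parity}, and so proves (2).

\bigskip

No vertex of $X$ has type $14$, so by \ref{triple} every vertex of $X(P)$ crosses one of $a,b,c$ on $P$, and $X(P)$ is $\{P\}$-connected. Thus we may apply \ref{propagate} to the path $Q$ and the connected set $P$.
By (1) and (2), $v$ is not sharp for $P$, and so each of $a,b,c$ is adjacent to $v$ or to $w$. By (2), at least two of them are adjacent to $w$.

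Let $s$ be a parent of $w$ that is sharp for $W$. By (1), $s$ has no neighbour in $P$, and so the edge $sw$ is anticomplete to $P$. Since $s$ is sharp, every neighbour of $v$ in $X$ is adjacent to $s$. As $a,b,c$ pairwise cross,
\ref{cross} implies that none of them is adjacent to $v$. So all three are adjacent to $w$.

Choose $x\in X$ adjacent to $v$, and hence to $s$. By \ref{cross} again, $x$ crosses none of $a,b,c$, and so $x$ has no neighbour in $P$. If $v$ crossed some $y\in\{a,b,c\}$, there would be an induced path of length five between $x,y$
with interior in $P\cup\{v\}$. So $v$ has type $14$, by \ref{triple}. Now $a'$ is sharp for $W$, and the path $a'\DD p_1\DD v\DD x$ shows that $a'$ is adjacent to $x$. Hence $a'$ is nonadjacent to $s$ and $v$; and it is nonadjacent to $w$, since both are adjacent to $b$.
But then
$$s\DD w\DD v\DD p_1\DD a',\qquad s\DD w\DD v\DD p_4\DD p_3\DD a'$$
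are induced paths, contrary to \ref{parity}. This proves \ref{hitting}.~\bbox

We deduce:

\begin{thm}\label{level}
$\chi(L_k)\le 12$.
\end{thm}
\Proof For each maximal block choose two stable subsets as in \ref{hitting}, and let $N$ be the union of all the sets chosen. Let $C_1\LL C_4$ be a partition of $L_k$ as in the first statement of \ref{four}. It is enough to show that none of
the six sets $R$, $N$ and $C_i\setminus(R\cup N)$ $(1\le i\le 4)$ includes a $5$-hole.

For $R$ this is part of \ref{blocks}. A $5$-hole $P$ in one of the other five sets is included in a maximal block $W$, again by \ref{blocks}. Since $N\cap W$ is the union of two stable sets, $P\not\subseteq N$.
And if $P\subseteq C_i$, then $P$ is crowned in $W$ by \ref{crowned}, and so meets $N$. This proves \ref{level}.~\bbox

\section{The main result}

It remains to count colours. First we prove \ref{covered}, that is:

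\begin{thm}\label{covered2}
If $G$ is pentagonal and $H\subseteq V(G)$ has an even cover $X$, then $\chi(H)\le 28$.
\end{thm}
\Proof Let $H'\subseteq H$ be such that $(H',X)$ is rooted, and divide $H'$ into levels as in section 5. By \ref{level}, each level is $12$-colourable. Using one set of twelve colours for the even levels and another for the odd levels, we find that $\chi(H')\le 24$.
By \ref{getroot}, $\chi(H)\le 4+24=28$. This proves \ref{covered2}.~\bbox

Finally we obtain \ref{main}:

\begin{thm}\label{main2}
If $G$ is pentagonal then $\chi(G)\le 224$.
\end{thm}
\Proof We may assume that $G$ is connected. Fix a vertex, and let $L_k$ be the set of vertices at distance $k$ from it. The sets $L_0,L_1$ are stable, and for $k\ge 2$, the second statement of \ref{four} and \ref{covered2} give
$\chi(L_k)\le 4\cdot 28=112$. Distinct levels of the same parity are anticomplete, and so $\chi(G)\le 224$. This proves \ref{main2}.~\bbox

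\end{document}
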